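# Planar graphs without adjacent triangles are 4-choosable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Lih conjectured in 2002 that every planar graph in which no two triangles share an edge is 4-choosable. We prove this conjecture in a stronger form: every such graph is weakly 3-degenerate. Hence it is DP-4-colorable, has Alon–Tarsi number at most 4, and has list vertex arboricity at most 2. More generally, every graph of Euler genus $g$ without adjacent triangles becomes weakly 3-degenerate after the removal of at most $2g$ vertices. The proof uses no discharging.

## 1. Introduction

Graphs are finite and simple. Two cycles are *adjacent* if they share an edge, and *intersecting* if they share a vertex. We call a graph *diamond-free* if it has no two adjacent triangles. Equivalently, any two adjacent vertices have at most one common neighbor.

Every planar graph is 5-choosable (Thomassen [17]), but not every planar graph is 4-choosable (Voigt [19]). Triangle-free planar graphs are 3-degenerate and hence 4-choosable. A long line of work asks how densely triangles can occur before 4-choosability fails. Its central conjecture is the following.

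**Conjecture (Wang and Lih [22]).** Every planar graph without adjacent triangles is 4-choosable.

### Previous results

The conjecture was known for planar graphs satisfying any one of these stronger hypotheses:

* no 4-cycles (Lam, Xu and Liu [12]);
* no intersecting triangles (Wang and Lih [22]; for DP-coloring, Li and Wang [13]);
* no triangle adjacent to a 4-cycle (Borodin and Ivanova [3]; for DP-coloring, Kim and Yu [11]);
* no 4-cycle adjacent to two triangles (Liu and Li [14], also for DP-coloring).

Related conditions for 4-choosability on the torus were found by Luo [16], by Cai, Wang and Zhu [4], and by Choi [7]. Chen, Raspaud and Wang [5] proved that planar graphs without intersecting triangles have vertex arboricity at most 2.

Recent work strengthens such theorems to *weak degeneracy*, a parameter of Bernshteyn and Lee [1] defined in Section 2. Wang, Wang and Yang [21] proved weak 3-degeneracy for several classes of planar and toroidal graphs. Chen and Wang [6] proved it for toroidal graphs without $K_5^-$ and 6-cycles. None of these hypotheses allows the densest diamond-free pattern, in which triangles and quadrilaterals alternate around every vertex.

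### New results

**Theorem 1.** Every diamond-free planar graph is weakly 3-degenerate.

**Corollary 2.** Let $G$ be a diamond-free planar graph.

1. $G$ is 4-choosable, so the Wang–Lih conjecture is true.
2. The DP-chromatic number, the DP-paint number and the Alon–Tarsi number of $G$ are at most 4.
3. The list vertex arboricity of $G$ is at most 2. In particular, $V(G)$ can be partitioned into two sets that induce forests.

Theorem 1 is the case $g=0$ of a theorem for all surfaces.

**Theorem 3.** Every diamond-free graph $G$ embeddable in a surface of Euler genus $g$ has a set $X$ of at most $2g$ vertices such that $G-X$ is weakly 3-degenerate.

The linear dependence on $g$ is necessary. For 5-choosability of arbitrary embedded graphs, a deletion theorem of this kind is due to Kawarabayashi and Thomassen [10].

### The method

We use a boundary induction in the style of Thomassen [17]. Two further devices are familiar from [18, 8, 2]: splitting along short paths, and coloring a vertex so as to avoid the list of a neighbor.

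The new ingredient is the induction hypothesis. Inner vertices have four colors and boundary vertices have at least three. The exceptions are a precolored edge and one vertex, the *front*. The front has two colors, and at most one of its neighbors has exactly three.

Coloring the front $v$ therefore passes the shortage to at most one neighbor $c$. This neighbor can serve as the next front unless $vc$ lies in a triangle $vcw$. In that case we also color $w$, avoiding the list of $c$. Since the graph is diamond-free, coloring $w$ affects no other neighbor of $v$ or $c$. If $w$ has a further boundary neighbor, we split the graph instead.

## 2. Weak degeneracy and four reduction rules

For a vertex set $A$, let $d_A(x)$ be the number of neighbors of $x$ in $A$. Write $d_v=d_{\{v\}}$, and let $\mathbf 1_c$ be the indicator function of a vertex $c$. Functions are restricted to smaller domains without comment.

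Let $H$ be a graph and $h:V(H)\to\mathbb Z$. A *move* deletes a vertex $v$ with $h(v)\ge1$ in one of two ways.

* A *plain deletion* replaces $(H,h)$ by $(H-v,\ h-d_v)$.
* If $c$ is a neighbor of $v$ with $h(v)>h(c)$, a deletion *saving* $c$ replaces $(H,h)$ by $(H-v,\ h-d_v+\mathbf 1_c)$.

The pair $(H,h)$ is *removable* if some sequence of moves deletes every vertex. Values never increase, so they all stay positive during such a sequence. The graph $H$ is *weakly $d$-degenerate* if it is removable with the constant function $d+1$. This is the definition of [1], with all values shifted by one.

One should think of $h(v)$ as the size of the list of $v$. Saving $c$ means giving $v$ a color outside the list of $c$. The following monotonicity is standard [1].

**Lemma 4.** If $(H,h)$ is removable, $H'$ is an induced subgraph of $H$, and $h'\ge h$ on $V(H')$, then $(H',h')$ is removable.

*Proof.* Use induction on $|V(H)|$. Suppose the first move for $(H,h)$ produces $(H-v,h_1)$. If $v\notin V(H')$, apply induction directly, since $h_1\le h$.

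Otherwise delete $v$ from $(H',h')$. If the original move saves a vertex $c\in V(H')$ with $h'(c)=h(c)$, then save $c$. In all other cases use a plain deletion. The move is allowed, and the resulting function is at least $h_1$ on $H'-v$. Apply induction. ∎

Now let $G$ be a graph, $P\subseteq V(G)$, and $\ell:V(G)\setminus P\to\mathbb Z$. The vertices of $P$ play the role of precolored vertices. Call $X\subseteq V(G)$ a *solution* if
$$\bigl(G-(P\cup X),\ \ell-d_{P\setminus X}\bigr)$$
is removable. Let $\tau(G,P,\ell)$ be the least size of a solution. Thus $\tau(G,P,\ell)=0$ exactly when $(G-P,\ell-d_P)$ is removable.

**Lemma 5.**

**(a) Discard.** For every $Y\subseteq V(G)$,
$$\tau(G,P,\ell)\le |Y|+\tau(G-Y,\ P\setminus Y,\ \ell).$$

**(b) Delete.** If $v\in P$, or if $v\notin P$ and $\ell(v)>d_P(v)$, then
$$\tau(G,P,\ell)\le\tau(G-v,\ P\setminus\{v\},\ \ell-d_v).$$

**(c) Save.** If $v,c\notin P$ are adjacent and $\ell(v)-d_P(v)>\ell(c)\ge1$, then
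$$\tau(G,P,\ell)\le\tau(G-v,\ P,\ \ell-d_v+\mathbf 1_c).$$

**(d) Split.** If $G=G_1\cup G_2$ for induced subgraphs $G_1,G_2$ with $P\subseteq V(G_1)$, and $Q=V(G_1)\cap V(G_2)$, then
$$\tau(G,P,\ell)\le\tau(G_1,P,\ell)+\tau(G_2,Q,\ell).$$

*Proof.* For (a), add $Y$ to a solution for the right side.

For (b) and (c), we show that a solution $X$ for the right side is also one for the left side. If $v\in P$, the two pairs that must be removable are identical. Otherwise consider $(G-(P\cup X),\ell-d_{P\setminus X})$. Here $v$ has value at least $\ell(v)-d_P(v)$, and $c$, if present, has value at most $\ell(c)$. Delete $v$, saving $c$ if we are in case (c) and $c\notin X$. The resulting pair is removable by the choice of $X$.

For (d), let $X_1,X_2$ be solutions for the two triples, and put $X=X_1\cup X_2$. By Lemma 4, we can first delete all vertices of $G_1-(P\cup X)$, saving only vertices of that graph. What remains is $G_2-(Q\cup X_2)$. Its vertices have no neighbors in $V(G_1)\setminus Q$, so their values are now
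$$\ell-d_{Q\setminus X}\ \ge\ \ell-d_{Q\setminus X_2}.$$
Lemma 4 shows that this pair is removable. ∎

## 3. Drawings in surfaces with boundary

Let $S$ be a compact connected surface with nonempty boundary. Put $r(S)=1-\chi(S)\ge0$, where $\chi$ is the Euler characteristic. A disc has $r=0$.

A graph *drawn in* $S$ is embedded piecewise linearly and meets the boundary of $S$ only in vertices. These vertices are *outer*, and all others are *inner*. The graph need not be connected, and its faces need not be discs. The edges at an outer vertex occur in a linear order.

A *crosscut* is a path of the graph with two distinct outer ends and no other outer vertex. Cutting $S$ along a crosscut raises the Euler characteristic by one. We use three elementary facts about a graph $G$ drawn in $S$.

**(T1)** *If $v$ is outer, then $G-v$ can be drawn in $S$ so that all remaining outer vertices and all neighbors of $v$ are outer.*

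Remove from $S$ a small half-disc around $v$. For each inner neighbor $x$ of $v$, also remove a thin wedge along $vx$ with its tip at $x$. The resulting surface is homeomorphic to $S$.

**(T2)** *Suppose a crosscut $R$ separates $S$ into $S_1$ and $S_2$. Then $r(S_1)+r(S_2)=r(S)$. The two **sides** $G_1,G_2$ satisfy $G_1\cup G_2=G$ and $G_1\cap G_2=R$. Each $G_i$ is drawn in $S_i$, and its outer vertices are the vertices of $R$ together with the outer vertices of $G$ that it contains.*

Here we attach a thin half-disc to $S_i$ along each edge of $R$, so that $G_i$ meets the boundary only in vertices.

**(T3)** *Suppose a crosscut $R$ does not separate $S$. Then $G-V(R)$ can be drawn in a surface $S'$ with $r(S')=r(S)-1$, so that all remaining outer vertices and all remaining neighbors of vertices of $R$ are outer.*

Cut along $R$, attach half-discs as above, and apply (T1) to both copies of each vertex of $R$.

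A reader interested only in planar graphs may take every surface below to be a disc. Then every crosscut separates, and (T3) and Lemma 5(a) are never used.

## 4. The induction

A *canvas* is a tuple $(S,G,P,\ell)$, where $G$ is a diamond-free graph drawn in $S$ and the following conditions hold.

* **(C1)** $P$ is a clique of at most two outer vertices, possibly empty.
* **(C2)** $\ell:V(G)\setminus P\to\{2,3,4\}$, and $\ell(x)=4$ for every inner vertex $x$. We call $\ell(x)$ the *value* of $x$. Vertices of $P$ have no value.
* **(C3)** At most one vertex has value 2. If it exists, it is called the *front*. It has at most one neighbor in $P$ and at most one neighbor of value 3.

**Theorem 6.** Every canvas $(S,G,P,\ell)$ satisfies $\tau(G,P,\ell)\le2r(S)$.

To deduce Theorems 1 and 3, take $G$ embedded in a closed surface of Euler genus $g$, and remove a small open disc away from $G$. The resulting surface has $r=g$. Apply Theorem 6 with $P=\varnothing$ and $\ell\equiv4$.

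*Proof of Theorem 6.* One canvas is *smaller* than another if it has fewer vertices, or equally many vertices and fewer inner vertices. Let $(S,G,P,\ell)$ be a smallest counterexample, over all surfaces.

Unless stated otherwise, "outer" and "inner" refer to the given drawing of $G$. Whenever we form a new canvas by deleting an outer vertex, we draw it using (T1).

Clearly $G$ is nonempty. It has an outer vertex, since otherwise we could move some vertex to the boundary and obtain a smaller counterexample. If $P=\varnothing$, choose an outer vertex $p$. Lemma 5(d), with $G_1$ the single vertex $p$ and $G_2=G$, gives $\tau(G,\varnothing,\ell)\le\tau(G,\{p\},\ell)$. We may therefore assume that $P\neq\varnothing$.

Suppose that a separating crosscut $R$ is an induced path. Since $P$ is a clique, it lies in one side, which we always call $G_1$. Then $(S_1,G_1,P,\ell)$ is a canvas. If this canvas is smaller than ours, Lemma 5(d) and (T2) give
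$$\tau(G_2,V(R),\ell)>2r(S_2). \tag{1}$$

### Step 1. Chords

**Claim 1.** Every edge with two outer ends separates $S$.

Suppose $xy$ does not. By (T3), $(S',G-\{x,y\},P\setminus\{x,y\},\ell)$ is a smaller canvas with $r(S')=r(S)-1$. Lemma 5(a) gives $\tau(G,P,\ell)\le 2+2r(S')=2r(S)$, a contradiction. This proves Claim 1.

Call an edge with two outer ends a *chord* if each side contains a vertex other than those ends. If an edge with two outer ends is neither first nor last at one of its ends, then it is a chord. Indeed, the first and last edges at that end lie on different sides and lead to further vertices. Thus **an outer vertex incident with no chord has at most two outer neighbors**.

**Claim 2.** If $xy$ is a chord, then there is a front $a$, its neighbors are exactly $x$ and $y$, and one side of $xy$ has vertex set $\{a,x,y\}$.

Both sides have fewer vertices than $G$. By (1) and minimality, $(S_2,G_2,\{x,y\},\ell)$ is not a canvas. The only possible failure is that the front $a$ lies in $G_2-\{x,y\}$ and is adjacent to both $x$ and $y$.

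This applies to every chord, so no chord is incident with $a$. Hence $x$ and $y$ are the only outer neighbors of $a$.

Suppose $G_2$ has a fourth vertex. Let $G_1^+=G[V(G_1)\cup\{a\}]$. Draw it in $S_1$ by placing $a$ on the boundary, in the half-disc attached along $xy$. Then $(S_1,G_1^+,P,\ell)$ is a smaller canvas.

All neighbors of $a$ other than $x,y$ are inner and have value 4. Therefore $(S_2,G_2-a,\{x,y\},\ell-d_a)$ is a smaller canvas without a front. Lemma 5(d) and (b) give
$$
\begin{aligned}
\tau(G,P,\ell)&\le\tau(G_1^+,P,\ell)+\tau(G_2,\{a,x,y\},\ell)\\
&\le\tau(G_1^+,P,\ell)+\tau(G_2-a,\{x,y\},\ell-d_a)\\
&\le 2r(S_1)+2r(S_2)=2r(S).
\end{aligned}
$$
This contradiction proves Claim 2.

If $G$ has a chord, it follows that the chord is unique and that $G-a$, in the given drawing, has no chord. In that case every outer vertex of $G-a$ has at most two outer neighbors in $G-a$.

### Step 2. Advancing the front

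**Claim 3.** There are an outer vertex $v\notin P$, with exactly one neighbor $c$ of value 3, and a set $D$ of one of the following forms:

* **(A)** $G$ has no chord, and $D=\{v\}$;
* **(B)** $G$ has a chord $uv$ with $u\notin P$ and $\ell(u)=4$, and $D=\{a,v\}$, where $a$ is the front.

Moreover, no vertex of $G-D$ has value 2 under $\ell$, and
$$\tau(G,P,\ell)\le\tau(G-D,\ P,\ \ell-d_v). \tag{2}$$

*Suppose first that $G$ has no chord.* If there is a front, let $v$ be the front. Otherwise, if some outer vertex outside $P$ has a neighbor in $P$, let $v$ be such a vertex. Otherwise let $v\in P$.

In each case Lemma 5(b) applies to $v$, and $G-v$ has no vertex of value 2. Also, $v$ has at most one neighbor of value 3. In the first case this is (C3). In the second, $v$ has at most two outer neighbors, one of which is in $P$. In the third, $v$ has no neighbor of value 3 at all.

If $v$ has no neighbor of value 3, then $(S,G-v,P\setminus\{v\},\ell-d_v)$ is a smaller canvas without a front, and Lemma 5(b) gives a contradiction. So $v\notin P$ and $v$ has exactly one such neighbor. Lemma 5(b) gives (2).

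*Now suppose that $G$ has a chord $uv$.* By Claim 2, the neighbors of the front $a$ are $u$ and $v$. Since $G$ is diamond-free, $a$ is their only common neighbor. In $G-a$, each of $u,v$ has at most one outer neighbor outside $\{u,v\}$.

Suppose one end of the chord, say $u$, is in $P$. Then $v\notin P$ by (C3). Delete $a$ using Lemma 5(b). Only the value of $v$ changes, and it remains at least 2. The vertex $v$ has at most one neighbor of value 3. Its only neighbor in $P$ is $u$, since another would be a second common neighbor of $u$ and $v$. We obtain a smaller canvas on $S$, a contradiction.

Thus $u,v\notin P$. By (C3), we may name them so that $\ell(u)=4$.

Suppose $v$ has no neighbor of value 3. Delete $a$ and then $v$ using Lemma 5(b). The second deletion is allowed because $\ell(v)-1\ge2>d_P(v)$. Now $u$ has value 2, and the other remaining neighbors of $v$ outside $P$ have value 3. No remaining neighbor of $u$ has changed value, and at most one of them was outer. So $u$ satisfies (C3). Again we obtain a smaller canvas on $S$, a contradiction.

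Hence $v$ has a neighbor $c$ of value 3. The outer neighbors of $v$ are then exactly $a,u,c$. In particular, $c$ is unique and $d_P(v)=0$. Since $\ell(v)\ge3>\ell(a)$, Lemma 5(c) lets us delete $v$ while saving $a$.

The vertex $a$ now has value 2 and only one neighbor, $u$. Apply Lemma 5(d) to $G-v$, with first part $G-\{a,v\}$ and second part the edge $ua$. The second part contributes zero, and (2) follows. This proves Claim 3.

### Step 3. The triangle on $vc$

Put $\ell'=\ell-d_v$. In $G-D$ we have $\ell'(c)=2$, and every other vertex outside $P$ has $\ell'$-value 3 or 4.

The vertex $c$ is outer and is incident with no chord. It therefore has at most one outer neighbor other than $v$. An inner vertex has $\ell'$-value 3 only if it is adjacent to $v$.

Consequently, if $v$ and $c$ had no inner common neighbor, then $(S,G-D,P,\ell')$ would be a smaller canvas, contradicting (2). So they have an inner common neighbor $w$. Since $G$ is diamond-free, we have the following two facts.

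**(F1)** Apart from $w$, the vertex $c$ has at most one neighbor in $G-D$ that is in $P$ or has $\ell'$-value 3.

**(F2)** No neighbor of $w$ outside $\{v,c\}$ is adjacent to $v$ or to $c$.

**Claim 4.** The vertex $w$ has an outer neighbor $y\notin\{v,c\}$.

Suppose not. Then $d_P(w)=0$ and $\ell'(w)=3>\ell'(c)$. By Lemma 5(c), we may delete $w$ from $(G-D,P,\ell')$ while saving $c$.

The other neighbors of $w$ in $G-D$ are inner. By (F2), their values drop from 4 to 3, and none is adjacent to $c$. Thus $c$ is the only vertex of value 2, and it satisfies (C3) by (F1). Applying (T1) first to $v$ and then to $w$ gives a smaller canvas on $S$. This contradicts (2) and proves Claim 4.

### Step 4. Cutting along $vwy$

The path $R=vwy$ is a crosscut. By (F2), $y$ is adjacent to neither $v$ nor $c$. In particular, $R$ is induced, and in case (B) we have $y\notin\{a,u\}$.

Suppose $R$ does not separate $S$. By (T3) and (F1),
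$$\bigl(S',\ G-(D\cup\{w,y\}),\ P\setminus\{y\},\ \ell'\bigr)$$
is a smaller canvas with $r(S')=r(S)-1$. Then (2) and Lemma 5(a) give $\tau(G,P,\ell)\le2+2r(S')=2r(S)$, a contradiction.

So $R$ separates $S$, with sides $G_1$ and $G_2$, where $P\subseteq V(G_1)$. The canvas $(S_1,G_1,P,\ell)$ is smaller than ours: even if it contains every vertex of $G$, the vertex $w$ has become outer. By (1) and Lemma 5(b),
$$\tau(G_2-v,\ \{w,y\},\ \ell')>2r(S_2). \tag{3}$$

Suppose $G_2-v$ contains no vertex of $D$. Then its only possible vertex of $\ell'$-value less than 3 is $c$. This vertex is not adjacent to $y$. By (F1), it has at most one neighbor outside $\{w,y\}$ of $\ell'$-value 3. Hence $(S_2,G_2-v,\{w,y\},\ell')$ is a smaller canvas, contradicting (3).

Therefore we are in case (B), and $a\in V(G_2)$. Since $a\notin V(R)$, its neighbor $u$ also lies in $G_2$. In the chordless graph $G-a$, the edges $vu$ and $vc$ are the first and last edges at $v$, in some order. The edge $vw$ lies between them. Thus $u$ and $c$ lie on different sides of $R$, and $c\notin V(G_2)$.

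We have $\ell'(a)=1$, and $a$ has no neighbor in $\{w,y\}$. By Lemma 5(b) and (3),
$$\tau\bigl(G_2-\{a,v\},\ \{w,y\},\ \ell'-d_a\bigr)>2r(S_2). \tag{4}$$

In this triple, $u$ has value 2, and every other vertex outside $\{w,y\}$ has value 3 or 4. No remaining neighbor of $u$ is adjacent to $v$ or $a$. Hence $w$ is not one of these neighbors, and none of them has changed value. At most one of them was outer in $G$.

It follows that $u$ has at most one neighbor that is in $\{w,y\}$ or has value 3. So the triple in (4) forms a smaller canvas on $S_2$. This contradicts (4) and completes the proof. ∎

## 5. Consequences for coloring

Bernshteyn and Lee [1] proved that a weakly $d$-degenerate graph has choice number, DP-chromatic number and DP-paint number at most $d+1$. The same bound holds for the Alon–Tarsi number (Zhou, Zhu and Zhu [23]). We include a short proof of this last fact.

Fix any orientation of $H$, and let $F_H=\prod_{uv\in E(H)}(x_u-x_v)$. For a positive integer function $h$, let $I_h$ be the ideal of $\mathbb Q[x_v:v\in V(H)]$ generated by the monomials $x_v^{h(v)}$. The Alon–Tarsi number of $H$ is the least constant $k$ for which $F_H\notin I_k$.

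**Lemma 7.** If $(H,h)$ is removable, then $F_H\notin I_h$.

*Proof.* The statement holds for the empty graph. Let the first move produce $(H-v,h')$. By induction, it suffices to show that $F_H\in I_h$ implies $F_{H-v}\in I_{h'}$. For a plain deletion, this follows by setting $x_v=0$.

If the move saves $c$, put $k=h(c)<h(v)$. Multiply $F_H$ by the polynomial $(x_v^k-x_c^k)/(x_v-x_c)$. Since $x_c^k\in I_h$, we obtain
$$x_v^k\,F_{H-v}\prod_{z\in N(v)\setminus\{c\}}(x_v-x_z)\in I_h.$$
Taking the coefficient of $x_v^k$ gives $F_{H-v}\in I_{h'}$. ∎

For vertex arboricity we use the transversals of Lu, Wang and Wang [15], which generalize the DP-colorings of Dvořák and Postle [9].

A *cover* of $H$ is a graph $K$ whose vertex set is partitioned into sets $L(v)$, for $v\in V(H)$. Its edge set consists of a matching between $L(u)$ and $L(v)$ for each edge $uv$ of $H$. A *transversal* contains exactly one element of each $L(v)$. Given $f:V(K)\to\{0,1,2\}$, a transversal is *strictly $f$-degenerate* if it can be ordered so that each element $x$ has fewer than $f(x)$ earlier neighbors.

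In [6, 21], the existence of such transversals is established separately from weak degeneracy. In fact it always follows from it.

**Lemma 8.** Let $(H,h)$ be removable, let $K$ be a cover of $H$, and let $f:V(K)\to\{0,1,2\}$ satisfy $\sum_{x\in L(v)}f(x)\ge h(v)$ for every $v$. Then $K$ has a strictly $f$-degenerate transversal.

*Proof.* Use induction on $|V(H)|$. By lowering $f$, we may assume equality for every vertex. Let the first move delete $v$.

For a plain deletion, choose any $x\in L(v)$ with $f(x)\ge1$. If the move saves $c$, choose $x\in L(v)$ with $f(x)>f(x^*)$. Here $x^*$ is the neighbor of $x$ in $L(c)$, and $f(x^*)$ is read as zero if there is none. Such an $x$ exists because $h(v)>h(c)$.

Lower $f$ by one, but not below zero, at every neighbor of $x$, except at $x^*$ in the saving case. Induction gives an ordered transversal $T$ over $H-v$ for the lowered function.

We can put $x$ before all of $T$ unless the move saves $c$ and $x^*\in T$. In that case $f(x^*)=1$ and $f(x)=2$. The element $x^*$ has no earlier neighbor in $T$, so we can move it to the beginning without changing any count of earlier neighbors. Insert $x$ immediately after it. ∎

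*Proof of Corollary 2.* Parts 1 and 2 follow from Theorem 1, the bounds of [1], and Lemma 7.

For part 3, take lists of size two. Form the cover that matches equal colors at adjacent vertices, and put $f\equiv2$. By Theorem 1 and Lemma 8, there is a coloring from the lists in which every color class is 1-degenerate, and hence induces a forest. ∎

## 6. Sharpness and open questions

The number four cannot be lowered, since there are triangle-free planar graphs that are not 3-choosable [20]. Weak degeneracy cannot be replaced by degeneracy, since the cuboctahedron is planar, diamond-free and 4-regular.

The bound in Theorem 3 is optimal up to a constant factor. Take $k$ disjoint copies of a fixed triangle-free 5-chromatic graph. Their union has Euler genus $O(k)$, and at least $k$ vertices must be removed to make it 4-colorable.

On the torus, Theorem 3 removes at most four vertices. We do not know whether any removal is needed there. We also do not know whether Theorem 1 remains true when neighborhoods may contain paths on three vertices but not paths on four vertices.

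## References

1. A. Bernshteyn and E. Lee, Weak degeneracy of graphs, *J. Graph Theory* 103 (2023), 607–634.
2. A. Bernshteyn, E. Lee and E. Smith-Roberge, Weak degeneracy of planar graphs, arXiv:2406.02792.
3. O. V. Borodin and A. O. Ivanova, Planar graphs without triangular 4-cycles are 4-choosable, *Sib. Èlektron. Mat. Izv.* 5 (2008).
4. L. Cai, W. Wang and X. Zhu, Choosability of toroidal graphs without short cycles, *J. Graph Theory* 65 (2010), 1–15.
5. M. Chen, A. Raspaud and W. Wang, Vertex-arboricity of planar graphs without intersecting triangles, *European J. Combin.* 33 (2012), 905–923.
6. P. Chen and T. Wang, Toroidal graphs without $K_5^-$ and 6-cycles, arXiv:2502.17133.
7. I. Choi, Toroidal graphs containing neither $K_5^-$ nor 6-cycles are 4-choosable, *J. Graph Theory* 85 (2017), 172–186.
8. Z. Dvořák, B. Lidický and B. Mohar, 5-choosability of graphs with crossings far apart, *J. Combin. Theory Ser. B* 123 (2017), 54–96.
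9. Z. Dvořák and L. Postle, Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8, *J. Combin. Theory Ser. B* 129 (2018), 38–54.
10. K. Kawarabayashi and C. Thomassen, From the plane to higher surfaces, *J. Combin. Theory Ser. B* 102 (2012), 852–868.
11. S.-J. Kim and X. Yu, Planar graphs without 4-cycles adjacent to triangles are DP-4-colorable, arXiv:1712.08999.
12. P. C. B. Lam, B. Xu and J. Liu, The 4-choosability of plane graphs without 4-cycles, *J. Combin. Theory Ser. B* 76 (1999), 117–126.
13. R. Li and T. Wang, DP-4-coloring of planar graphs with some restrictions on cycles, arXiv:1909.08511.
14. R. Liu and X. Li, Every planar graph without 4-cycles adjacent to two triangles is DP-4-colorable, arXiv:1804.09031.
15. F. Lu, Q. Wang and T. Wang, Cover and variable degeneracy, *Discrete Math.* 345 (2022), 112765.
16. X. Luo, The 4-choosability of toroidal graphs without intersecting triangles, *Inform. Process. Lett.* (2007).
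17. C. Thomassen, Every planar graph is 5-choosable, *J. Combin. Theory Ser. B* 62 (1994), 180–181.
18. C. Thomassen, A short list color proof of Grötzsch's theorem, *J. Combin. Theory Ser. B* 88 (2003), 189–192.
19. M. Voigt, List colourings of planar graphs, *Discrete Math.* 120 (1993), 215–219.
20. M. Voigt, A not 3-choosable planar graph without 3-cycles, *Discrete Math.* 146 (1995), 325–328.
21. Q. Wang, T. Wang and X. Yang, Variable degeneracy of graphs with restricted structures, arXiv:2112.09334.
22. W. Wang and K.-W. Lih, Choosability and edge choosability of planar graphs without intersecting triangles, *SIAM J. Discrete Math.* 15 (2002), 538–545.
23. H. Zhou, J. Zhu and X. Zhu, Arc weighted acyclic orientations and variations of degeneracy of graphs, arXiv:2308.15853.
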